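\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\def\ppt{\frac{\partial}{\partial t}}

\begin{document}

\title[A Short Proof of Cao's Harnack Estimate]{A Short Proof of Cao's
Harnack Estimate for Backward Heat Equations under the Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53E20}

\begin{abstract}
In this paper, we give a short proof of X. Cao's differential Harnack
estimate for positive solutions $f$ of the backward heat equation with
potential $2R$ under the Ricci flow. The Harnack quantity is the
\emph{forward} heat operator applied to $\ln f$, and applying this
operator a second time gives its evolution equation in one line. We
also treat singular final times, with no Type I assumption, and the
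conjugate heat equation.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

In \cite{ly86}, P. Li and S.-T. Yau used the maximum principle to show
that
$$\triangle \ln f+\frac{n}{2t}\geq 0$$
whenever $f>0$ solves the heat equation on a complete $n$-manifold with
$Rc\geq 0$. R. Hamilton \cite{h93} found an estimate of this kind for
the curvature of a Ricci flow with nonnegative curvature operator.
Under the same hypothesis, X. Cao and R. Hamilton \cite{ch09} treated
the forward heat equation with potential $R$.

For backward equations, G. Perelman \cite{p02} obtained a Harnack
estimate for the conjugate heat kernel with no curvature hypothesis.
X. Cao \cite{c08}, and independently S. Kuang and Q. Zhang \cite{kz08},
obtained one for every positive solution of the conjugate heat equation
when $R\geq 0$. Cao also discovered that no sign condition is needed if
the potential is doubled. J.-Y. Wu \cite{wu12} extended these results
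to nonlinear equations, starting from Cao's computation. H. Guo and
M. Ishida \cite{gi14} generalized that computation to other geometric
flows.

In the present paper we reprove Cao's estimate without this
computation. Throughout, $M$ is a closed $n$-manifold, all solutions
are smooth, and $\tau=T-t$. We consider the system
\begin{align}
\ppt g&=-2Rc, \label{rf}\\
\ppt f&=-\triangle f+cRf,\qquad f>0, \label{heat}
\end{align}
where $c$ is a constant, and we write $u=-\ln f$. The main theorem is
\cite[Theorem 1.1]{c08}.

\begin{theorem}[Cao]\label{thm1}
If $g$ and $f$ solve \eqref{rf} and \eqref{heat} with $c=2$ on
$M\times[0,T]$, then
$$H=2\triangle u-|\nabla u|^2+2R-\frac{2n}{\tau}\leq 0
\qquad\text{on } M\times[0,T).$$
\end{theorem}

The flow, or the function $f$, may also be singular at time $T$. The
next statement contains \cite[Theorem 1.2]{c08}, where the flow is
assumed to be of Type I and the estimate is assumed to hold for small
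$\tau$.

\begin{theorem}\label{thm2}
If $g$ and $f$ solve \eqref{rf} and \eqref{heat} with $c=2$ on
$M\times[0,T)$, then for every $d\geq 2$,
$$2\triangle u-|\nabla u|^2+2R\leq \frac{dn}{\tau}.$$
\end{theorem}

The same proof applies to the conjugate heat equation. The case $K=0$
below gives \cite[Theorems 1.3 and 3.2]{c08} and
\cite[Theorem 2.1(i)]{kz08}.

\begin{theorem}\label{thm3}
If $g$ and $f$ solve \eqref{rf} and \eqref{heat} with $c=1$ on
$M\times[0,T)$, and $R\geq -K$ there for a constant $K$, then
$$2\triangle u-|\nabla u|^2+R\leq \frac{2n}{\tau}+K.$$
\end{theorem}

Because $f$ solves a backward equation, the earlier proofs
differentiate the Harnack quantity with the backward operator
$\ppt+\triangle$. We use instead the forward operator
$$\Box=\ppt-\triangle,$$
for which the basic formulas of the Ricci flow are simplest. This works
because $H=\Box\ln(\tau^{2n}f)$. In other words, Theorem \ref{thm1}
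says that $\ln(\tau^{2n}f)$ is a subsolution of the forward heat
equation.

\begin{rema}
For the conjugate heat kernel, it is known that Perelman's Harnack
quantity can be written in terms of $\Box$; this is used, for example,
by R. Bamler \cite{b20}. The evolution equation \eqref{evol} below is
also known. It is a case of \cite[Lemma 2.1]{c08}, and for $c=1$ it
appears in \cite{kz08} and goes back to \cite[\S 9]{p02}. The device of
multiplying by time and examining a maximum point is Li and Yau's
\cite{ly86}. What we add is the derivation of \eqref{evol} from the
identity \eqref{key}.
\end{rema}

Section 2 contains the evolution equation, the proofs of Theorems
\ref{thm1} and \ref{thm2}, and a comparison with the earlier proofs.
In section 3, we prove Theorem \ref{thm3} and deduce an estimate for
the conjugate heat equation that needs no curvature hypothesis.

\section{\textbf{Evolution Equation and Proof of Theorem \ref{thm1}}}

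We use three textbook formulas. Along the Ricci flow, for an arbitrary
smooth function $h(x,t)$,
\begin{align}
\Box\triangle h&=\triangle\Box h+2\langle Rc,\nabla\nabla h\rangle,
\label{f1}\\
\Box|\nabla h|^2&=2\nabla h\cdot\nabla\Box h-2|\nabla\nabla h|^2,
\label{f2}\\
\Box R&=2|Rc|^2. \label{f3}
\end{align}
The first is the variation formula
$[\ppt,\triangle]h=2\langle Rc,\nabla\nabla h\rangle$ for the
Laplacian, and the third is Hamilton's equation for the scalar
curvature; see \cite[\S 2.5]{t06} for both. The second is the parabolic
Bochner formula, that is, the difference of
\begin{align*}
\ppt|\nabla h|^2&=2\nabla h\cdot\nabla\frac{\partial h}{\partial t}
+2Rc(\nabla h,\nabla h),\\
\triangle|\nabla h|^2&=2\nabla h\cdot\nabla\triangle h
+2Rc(\nabla h,\nabla h)+2|\nabla\nabla h|^2.
\end{align*}

\begin{lemma}\label{lem}
If $g$ and $f$ solve \eqref{rf} and \eqref{heat}, then the function
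$$Q=2\triangle u-|\nabla u|^2+cR$$
satisfies
\begin{equation}\label{evol}
\ppt Q+\triangle Q-2\nabla u\cdot\nabla Q
=2|\nabla\nabla u+Rc|^2+2(c-1)|Rc|^2.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{heat} reads $\ppt u=-\triangle u+|\nabla u|^2-cR$, that
is,
\begin{equation}\label{key}
\Box u=-Q.
\end{equation}
Apply $\Box$ to the definition of $Q$. By \eqref{f1}--\eqref{f3} with
$h=u$,
$$\Box Q=-2\triangle Q+4\langle Rc,\nabla\nabla u\rangle
+2\nabla u\cdot\nabla Q+2|\nabla\nabla u|^2+2c|Rc|^2,$$
which is \eqref{evol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $c=2$, so that
\begin{equation}\label{trace}
Q\leq 2(\triangle u+R).
\end{equation}
We must show that $\tau Q\leq 2n$. Consider a point where $\tau Q$
attains its maximum over $M\times[0,T]$. We may assume that the maximum
is positive, so $t<T$ and $Q>0$ there. At this point $\nabla Q=0$ and
$\triangle Q\leq 0$. Comparing with slightly later times gives
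$\ppt(\tau Q)\leq 0$, that is, $\ppt Q\leq Q/\tau$. Hence \eqref{evol},
the inequality $|A|^2\geq(\operatorname{tr}A)^2/n$, and \eqref{trace}
give
$$\frac{Q}{\tau}\geq 2|\nabla\nabla u+Rc|^2
\geq\frac{2}{n}(\triangle u+R)^2\geq\frac{Q^2}{2n}.$$
Thus the maximum of $\tau Q$ is at most $2n$.
\end{proof}

A singular final time is handled by approximation, as in \cite{kz08}.

\begin{proof}[Proof of Theorem \ref{thm2}]
For $t<T'<T$, Theorem \ref{thm1} on $[0,T']$ gives
$Q(\cdot,t)\leq 2n/(T'-t)$. Now let $T'\to T$.
\end{proof}

\begin{rema}
The earlier proofs rest on the same three geometric facts
\eqref{f1}--\eqref{f3}; the saving is in everything that comes after
them. The proof in \cite{c08} specializes a thirteen-term evolution
formula with seven free constants. The most direct earlier argument
that we know is the one in \cite{kz08}, which is written for $c=1$ and
adapts to $c=2$. It applies $\ppt+\triangle$ to each summand of $Q$ and
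substitutes the equation for $u$. This produces the terms
$$\triangle|\nabla u|^2,\quad \triangle R,\quad
\nabla u\cdot\nabla\triangle u,\quad
\nabla u\cdot\nabla|\nabla u|^2,\quad \nabla u\cdot\nabla R,$$
which must be cancelled or reassembled into $\nabla u\cdot\nabla Q$.
The argument then uses a barrier, a case distinction and an auxiliary
potential.

None of these terms is generated in the proof of Lemma \ref{lem}, and
none of the five terms in $\Box Q$ has to be cancelled against another.
The reason is that the derivatives of $h$ of order above two enter the
right sides of \eqref{f1} and \eqref{f2} only through $\Box h$, and
$\Box u$ is already $-Q$.
\end{rema}

\section{\textbf{On the Conjugate Heat Equation}}

We now take $c=1$. Then \eqref{trace} may fail where $R<0$, but
subtracting a constant from $Q$ restores it.

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $K$ is constant, \eqref{evol} remains true with $Q-K$ in place of
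$Q$. So does \eqref{trace}, because
$$Q-K=2(\triangle u+R)-|\nabla u|^2-(R+K)\leq 2(\triangle u+R).$$
The proof of Theorem \ref{thm1} used only \eqref{trace} and
\eqref{evol} with $c\geq 1$. Applied to $Q-K$ on $[0,T']$, where
$T'<T$, it gives $Q-K\leq 2n/(T'-t)$ for $t<T'$. Now let $T'\to T$.
\end{proof}

\begin{corollary}\label{cor}
If $g$ and $f$ solve \eqref{rf} and \eqref{heat} with $c=1$ on
$M\times[0,T)$, then for $0<t<T$,
$$2\triangle u-|\nabla u|^2+R\leq\frac{2n}{\tau}+\frac{n}{2t}.$$
\end{corollary}

\begin{proof}
Every Ricci flow on a closed manifold that starts at time $0$ satisfies
$R(\cdot,s)\geq -n/(2s)$ for $s>0$; see \cite[\S 3.2]{t06}. So Theorem
\ref{thm3} applies on the interval $[t,T)$ with $K=n/(2t)$.
\end{proof}

\begin{rema}
For $t\geq T/2$, the bound in Corollary \ref{cor} is at most
$5n/(2\tau)$. This recovers, with a slightly better constant, the bound
$3n/\tau$ of \cite[Theorem 2.1(ii)]{kz08}, which is proved there by a
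separate argument with three cases.
\end{rema}

\end{document}
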